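\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\dom}{{\rm dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bounded cohomology with mixing coefficients]{Second bounded cohomology with mixing coefficients and a question of Monod and Shalom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
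We construct a finitely generated torsion-free group whose second bounded cohomology is non-zero for some mixing unitary representation and zero for the left regular representation. Hence the classes $\cC$ and $\cC_{\rm reg}$ of Monod and Shalom are different.

The vanishing holds for all tempered representations and for all $\ell^p$-coefficients with $1\leq p<\infty$. Every countable group embeds into a finitely generated group with these cohomological properties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

The starting point of this note is the work of A.\ Thom \cite{thom} on quasi-1-cocycles. General facts about bounded cohomology can be found in N.\ Monod's book \cite{monod}.

In their study of orbit equivalence rigidity, Monod-Shalom \cite{ms} introduced two cohomological notions of negative curvature. A countable group $G$ belongs to $\cC_{\rm reg}$ if $H^2_b(G,\ell^2G)\neq 0$. It belongs to $\cC$ if $H^2_b(G,H)\neq 0$ for some unitary representation $H$ which is \emph{mixing}, i.e.\ whose matrix coefficients vanish at infinity. Both classes are invariant under measure equivalence. Clearly $\cC_{\rm reg}\subset \cC$, and Monod-Shalom left open whether the inclusion is strict. Many groups are known to lie in the smaller class, by work of Monod-Shalom \cite{ms0}, Mineyev-Monod-Shalom \cite{mms}, Hamenst\"adt \cite{ham} and Hull-Osin \cite{ho}. They include all acylindrically hyperbolic groups, see \cite{osin}, for which Bestvina-Bromberg-Fujiwara \cite{bbf} also treat uniformly convex coefficients. None of these results separates the two classes, and to our knowledge the question has remained open.

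We show that the inclusion is strict. The main tool grows out of Thom's observation that anti-symmetric quasi-1-cocycles can be summed along the normal forms of a free product with bounded defect \cite[Lemma 5.1]{thom}. There, the pieces are attached to each other at single points. We attach them along triangles, which allows us to impose linear equations on a bounded 2-cocycle without increasing its norm. We cut a triangle into $k$ tiles and realize $2^k$ copies of this decomposition by freely independent translations of the tiles. In the regular representation, averaging over the copies shows that the value on the triangle is very small. A mixing representation can decay slowly enough to escape this conclusion. The proofs of vanishing and non-vanishing are then completed by versions of Thom's arguments on bounded generation and $s$-normality \cite[Lemmas 4.1 and 3.3]{thom}.

\medskip

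The note is arranged in five sections. The rest of Section \ref{intro} fixes the terminology. Section \ref{gluing} contains the gluing lemma. In Section \ref{group} we embed an arbitrary finitely generated group into a finitely generated group $\Gamma$, without creating torsion. There are two main results about this group. In Section \ref{vanishing} we prove that its second bounded cohomology vanishes for $\ell^p\Gamma$, $1\leq p<\infty$, and for all unitary representations with a tempered tensor power (Theorem \ref{main1}). In Section \ref{mixing} we prove that it does not vanish for a certain mixing representation (Theorem \ref{main2}).

\medskip

All groups are countable and discrete. A \emph{$G$-module} is a real Banach space $V$ with a linear isometric action of $G$; complex spaces are regarded as real ones. We compute $H^*_b(G,V)$ from the complex of bounded equivariant maps $G^{n+1}\to V$, so that
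$$df(a,b)=f(b)-f(a),\qquad d\beta(a,b,c)=\beta(b,c)-\beta(a,c)+\beta(a,b).$$
In this notation an anti-symmetric quasi-1-cocycle is an alternating equivariant map $\beta$ for which $d\beta$ is bounded. A unitary representation is \emph{tempered} if it is weakly contained in the regular representation. The \emph{weight} of a linear combination is the sum of the absolute values of its coefficients.

\begin{definition}
An \emph{area} on a set $X$ is an alternating map $\omega\colon X^3\to V$ with $d\omega=0$. We write $\|\omega\|$ for its supremum norm.
\end{definition}

We extend areas trilinearly to finitely supported measures. This gives an area on the set $\Prob(X)$ of finitely supported probability measures. A bounded equivariant area on a coset space $L/K$ pulls back to $L$, and so represents a class in $H^2_b(L,V)$. The next lemma is a standard consequence of the existence of circumcentres.

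\begin{lemma} \label{descent}
Let $K\subset L$ be groups and let $V$ be a uniformly convex $L$-module.
\begin{enumerate}
\item[(i)] Every class in $H^2_b(L,V)$ which restricts to zero on $K$ is represented by a bounded equivariant area on $L/K$.
\item[(ii)] If such an area represents zero, then it equals $d\beta$ for a bounded equivariant map $\beta\colon (L/K)^2\to V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\omega\colon L^3\to V$ represent the class. The bounded $K$-equivariant maps on the powers of $L$ compute $H^*_b(K,V)$. Hence $\omega$ has a bounded $K$-equivariant primitive on $L^2$. Its translates form an equivariant, uniformly bounded family of primitives $\beta_x$, $x\in L/K$. Write $\beta_y-\beta_x=df_{xy}$, where the bounded map $f_{xy}\colon L\to V$ is normalized so that its image has circumcentre $0$. The family $f_{xy}$ is equivariant, uniformly bounded and alternating in $x,y$. The function $f_{xy}+f_{yz}+f_{zx}$ is constant, and its value $\bar\omega(x,y,z)$ defines a bounded equivariant area on $L/K$. For $\gamma(a,b)=\beta_{aK}(a,b)+f_{aK,bK}(b)$ one finds
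$$d\gamma(a,b,c)=\omega(a,b,c)+\bar\omega(aK,bK,cK).$$
Thus $-\bar\omega$ represents the class.

(ii) Let $\beta\colon L^2\to V$ be a bounded equivariant primitive. Then $k\mapsto\beta(1,k)$ is a bounded 1-cocycle on $K$, hence of the form $kv-v$. After subtracting $(a,b)\mapsto bv-av$ we have $\beta(a,ak)=0$ for all $k\in K$. Since $d\beta$ vanishes at $(a,b,bk)$ and $(a,ak,b)$, the map $\beta$ descends to $(L/K)^2$.
\end{proof}

\section{Gluing areas along a tree} \label{gluing}

\begin{definition}
A \emph{tree of chambers} consists of a set $X$, a countable tree $T$ and a cover of $X$ by subsets $X_v$, the \emph{chambers}, indexed by the vertices of $T$, such that:
\begin{enumerate}
\item[(i)] for each $x\in X$, the vertices $v$ with $x\in X_v$ form a subtree $T_x$, and
\item[(ii)] for each edge $e=\{v,w\}$, the \emph{panel} $X_e=X_v\cap X_w$ has one, two or three points.
\end{enumerate}
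A triple in $X_v$ is \emph{thin} if two of its entries are equal or lie in the panel of one edge at $v$. A family of areas $\omega_v\colon X_v^3\to V$ is \emph{compatible} if adjacent members agree on the common panel.
\end{definition}

For panels with one point, the following lemma is essentially Thom's construction for free products. See also \cite{bbfipp} for isometric extensions over amenable edge groups. For larger panels there are error terms, and it will be important that they occur only when the main term is itself small.

\begin{lemma} \label{glue}
Every compatible family $(\omega_v)$ extends to an area $\omega$ on $X$, naturally with respect to isomorphisms of trees of chambers and linear maps of the coefficients. Each value $\omega(x,y,z)$ is either
\begin{enumerate}
\item[(i)] a convex combination of values of the $\omega_v$, or
\item[(ii)] a linear combination of weight at most $200$ of values at thin triples.
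\end{enumerate}
The combination is finite and can be chosen independently of the family $(\omega_v)$.
\end{lemma}
\begin{proof}
There is an alternating map $\alpha$, defined on the pairs which lie in a chamber, with $d\alpha=\omega_v$ on each $X_v$. Indeed, add the chambers one at a time along $T$. A new chamber meets the earlier ones in a panel, and any primitive on it can be corrected by a coboundary to agree with $\alpha$ on that panel. The same induction shows that $\alpha$ is unique up to adding $df$ for a map $f\colon X\to V$. We extend $\alpha$ bilinearly on each chamber.

Let $x,y\in X$ and let $e_1,\dots,e_n$ be the edges of the \emph{bridge}, the shortest path from $T_x$ to $T_y$. It is empty if the subtrees meet. The \emph{lifetime} of a point is the number of indices $i$ for which it lies in $X_{e_i}$; these indices form an interval. Let $p_i$ be the uniform measure on the points of $X_{e_i}$ with the largest lifetime. Put $p_0=\delta_x$, $p_{n+1}=\delta_y$ and
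$$\bar\alpha(x,y)=\sum_{i=0}^n\alpha(p_i,p_{i+1}).$$
Then $\bar\alpha$ is alternating and extends $\alpha$. Adding $df$ to $\alpha$ adds $df$ to $\bar\alpha$. Hence $\omega=d\bar\alpha$ is a natural extension of the family.

We will use the following observation.
\begin{enumerate}
\item[$(*)$] If $X_{e_a}\cap X_{e_b}\neq\varnothing$, then the sequence $p_a,\dots,p_b$ changes at most six times.
\end{enumerate}
Indeed, for $a\leq i\leq b$, a point in the support of $p_i$ has lifetime at least $b-a+1$, and so it lies in $E=X_{e_a}\cup X_{e_b}$. Thus $p_i$ is determined by $E\cap X_{e_i}$. Each of the at most six points of $E$ enters or leaves this set at most once.

Now fix $x,y,z$ and a vertex $v$ which minimizes the sum of the distances to $T_x,T_y,T_z$. Let $I_x,I_y,I_z$ be the shortest paths from $v$ to these subtrees. By minimality, no two of them share an edge. Let the \emph{gate} $B_x\subset X_v$ be the panel of the first edge of $I_x$, or $\{x\}$ if $I_x$ is trivial. Define $B_y$ and $B_z$ likewise.

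If $I_x$ and $I_y$ are both non-trivial, their union is the bridge for $x,y$. If $I_y$ is trivial, then $I_x$ consists of a path in $T_y$ followed by the bridge. In that case we assign the measure $\delta_y$ to the edges in $T_y$, which does not change the sum $\bar\alpha(x,y)$. We proceed in the same way for all pairs. Each edge of $I_x$ then carries two measures, one coming from the pair $x,y$ and one from $x,z$. Let $q_x^y,q_x^z\in\Prob(B_x)$ be those on the first edge, both equal to $\delta_x$ if $I_x$ is trivial.

Suppose that the gates are pairwise disjoint. Then the bridge for $x,y$ is all of $I_x\cup I_y$, and no point lies in panels of both paths. The same holds for the other pairs. So the two measures on each edge coincide, and $\omega(x,y,z)=\omega_v(q_x^y,q_y^z,q_z^x)$. This is (i).

Suppose now that $w\in B_x\cap B_y$. The value $\omega(x,y,z)$ is the sum of $\alpha$ along a closed path. This path splits into the hexagon
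$$q_x^z,\ q_x^y,\ q_y^x,\ q_y^z,\ q_z^y,\ q_z^x$$
and three ladders, which run along $I_x,I_y,I_z$. Cut the hexagon into the triangle $(q_x^z,q_y^x,q_z^y)$ and three further triangles. Each of the latter has two vertices supported in one gate, so it is a convex combination of thin triples. For $a\in B_x$, $b\in B_y$, $c\in B_z$ we have
$$\omega_v(a,b,c)=\omega_v(w,b,c)+\omega_v(a,w,c)+\omega_v(a,b,w),$$
and the triples on the right are thin. So the hexagon contributes weight at most $6$.

Consider the ladder along $I_x$. Number its edges $e_1,\dots,e_n$ starting from $v$, call the two measures on $e_i$ now $p_i$ and $p_i'$, and put $p_{n+1}=p'_{n+1}=\delta_x$. The ladder is the sum of the quadrilaterals $(p_i,p_{i+1},p'_{i+1},p_i')$. Each lies in a chamber and is a combination of thin triples of weight at most $2$. It contributes zero if $p_i=p_{i+1}$ and $p_i'=p'_{i+1}$, and also if $p_i=p_i'$ and $p_{i+1}=p'_{i+1}$.

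Let $l$ be the last index for which $X_{e_l}$ meets $X_{e_1}$, and let $l'$ be the last index for which $X_{e_{l'}}$ meets $X_{e_l}$. The edges $e_{l+1},\dots,e_n$ belong to both bridges. For $i>l'$, a point of $X_{e_i}$ occurs in no other panels of the bridges than these. Hence $p_i=p_i'$ for $i>l'$. Apply $(*)$ to the parts of $[1,l]$ and $[l,l']$ which lie on the bridge. Allowing one more change at the end of an initial constant part, we see that each of the two sequences changes at most $13$ times on $[1,l']$. So at most $27$ quadrilaterals contribute. The total weight is at most $6+3\cdot 54\leq 200$, which gives (ii).
\end{proof}

\section{Construction of the group} \label{group}

Fix a finitely generated group $P$, for instance the trivial one, and put $M=F_2\times F_2\times P$. Let $F$ be a free group of finite rank, larger than the number of generators of $M$.

\subsection{Tiles and letters}

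Let $m=2000$, let $F$ act diagonally on $F^m$ and put $o=(1,\dots,1)$. For $y\in F^m$ let
$$\mu(y)=\frac1m\sum_{i=1}^m\delta_{y_i}\in\Prob(F).$$
A \emph{small triangle} is a triple of distinct points of $F^m$, any two of which differ in at most two coordinates. Choose a sequence $\tau_1,\tau_2,\dots$ in which every small triangle occurs infinitely often. Put
$$k_n=3^{n+9},\qquad J_n=2^{k_n}.$$

To subdivide a triangle $(x,y,z)$ means to add a new vertex $b$, its \emph{centre}, and to replace the triangle by $(b,x,y)$, $(b,y,z)$, $(b,z,x)$. We set $\mu(b)=\frac13(\mu(x)+\mu(y)+\mu(z))$. Starting from $\tau_n$ and subdividing all triangles $n+9$ times, we obtain a disc with $k_n$ triangles, which we call \emph{tiles}. The pairs $(b,x),(b,y),(b,z)$ created in the last round are called \emph{spokes}.

For $0\leq j\leq J_n$ take a copy $D_{n,j}$ of this disc, with corners $\tau_n$ and with its own interior vertices. Denote its tiles by $s_{n,j,i}$, $1\leq i\leq k_n$, and let $\Sigma$ be the set of spokes of all discs. Let $Y$ be the free $F$-set obtained from $F^m$ by adding one free orbit for each interior vertex. We extend $\mu$ equivariantly to $Y$.

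An ordered pair $(x,y)$ in $Y$ is \emph{short} if $x,y$ lie in different $F$-orbits and
$$\|\mu(x)-\mu(y)\|_1\leq 4/m.$$
Two points of $F^m$ which differ in one or two coordinates form a short pair, and so do any two distinct vertices of a disc. Hence the short pairs form a connected graph on $Y$. Fix a short pair $(o,o_1)$. We introduce a countable set $\cL$ of \emph{letters} $h$, each with a bijection $\psi_h$ between two subsets of $Y$:
\begin{enumerate}
\item[(a)] for $n\geq1$, $1\leq j\leq J_n$ and $1\leq i\leq k_n$, a \emph{tile letter} $h_{n,j,i}$, whose bijection takes the triple $s_{n,0,i}$ to the triple $s_{n,j,i}$;
\item[(b)] for every short pair $(x,y)$, including $(o,o_1)$, a \emph{pair letter}, whose bijection takes $(o,o_1)$ to $(x,y)$.
\end{enumerate}

\subsection{An enlargement and its fixed point}

Let $G=F/N$ be a quotient of $F$. Then $X=N\backslash Y$ is a free $G$-set, and $\mu$ descends to a map $X\to\Prob(G)$. The projection $Y\to X$ is injective on each short pair and each disc. We keep the same names for their images.

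Let $G'=G\ast F(\cL)$, where $F(\cL)$ is free on $\cL$. Let $T$ be the Bass-Serre tree with vertex set $G'/G$ and an edge from $gG$ to $ghG$ for each $(g,h)\in G'\times\cL$. Let $X'$ be the quotient of the $G'$-set $G'\times_G X$ by the relations
$$[gh,x]=[g,\psi_h(x)],\qquad g\in G',\ h\in\cL,\ x\in\dom(\psi_h).$$
We are gluing copies of $X$ along a tree by partial bijections. Hence each copy $gX$ embeds, and $X'$ is a tree of chambers whose panels are translates of tiles and of short pairs. In $X'$ we have $hx=\psi_h(x)$ for $x\in\dom(\psi_h)$. All $G'$-translates of short pairs are again called short. Let $K\subset G'$ be the stabilizer of $o$.

\begin{lemma} \label{stab}
\begin{enumerate}
\item[(i)] The group $G'$ is transitive on $X'$, and every short pair has infinite stabilizer. Moreover, $G'$ is generated by $K$ and one further element.
\item[(ii)] The group $K$ is free. The projection $F\ast F(\cL)\to G'$ maps the stabilizer of $o$ for $N=1$ isomorphically onto $K$.
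\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pair letters make $G'$ transitive on the short pairs, and hence on the points. One of them fixes $(o,o_1)$ and has infinite order. Choose $g$ with $go=o_1$ and let $L=\langle K,g\rangle$. In the connected graph of short pairs, the neighbours of $o$ form the set $Ko_1\subset Lo$. Therefore $Lo=X'$, and so $L=G'$.

(ii) Since $G$ acts freely on $X$, the group $K$ acts freely on the tree $T_o$. By transitivity, the vertices of $K\backslash T_o$ are the $G'$-orbits of chambers with a distinguished point. They correspond to the elements of $G\backslash X=F\backslash Y$. Similarly, the edges correspond to the pairs $(h,x)$ with $x\in\dom(\psi_h)$, and such an edge joins the orbits of $x$ and $\psi_h(x)$. This graph does not depend on $N$. The projection thus induces a map between two universal covers of one graph, and hence an isomorphism of the deck groups.
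\end{proof}

Fix an embedding of $K$ into the first factor of $M$, the same for all $N$, and put
$$\Psi(G)=G'\ast_K M.$$
This group contains $G$ and $M$, and it is torsion-free if $G$ and $P$ are. By Lemma \ref{stab} there is a surjection $q\colon F\to\Psi(F)$, and $\Psi(F/N)$ is the quotient of $\Psi(F)$ by the normal closure $\langle\!\langle N\rangle\!\rangle$ of $N\subset F\subset\Psi(F)$.

\begin{lemma}
There is a quotient $A=F/N$ with $A\cong\Psi(A)$, which is torsion-free if $P$ is.
\end{lemma}
\begin{proof}
Let $N_0=1$ and $N_{i+1}=q^{-1}(\langle\!\langle N_i\rangle\!\rangle)$. This sequence increases, and its union $N$ satisfies $N=q^{-1}(\langle\!\langle N\rangle\!\rangle)$. So $q$ induces an isomorphism $F/N\to\Psi(F/N)$. If $P$ is torsion-free, then so are the groups $F/N_{i+1}\cong\Psi(F/N_i)$ and their direct limit.
\end{proof}

From now on $N$ is this subgroup and we identify $A$ with $\Psi(A)$. Thus
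$$G\subset G'\subset A=G'\ast_KM,\qquad X\subset X'=G'/K\subset A/K,$$
where $G=F/N$ is a second copy of $A$. Let $\phi\colon A\to G$ be the resulting isomorphism. Our group is the ascending HNN extension
$$\Gamma=\langle A,t\mid tgt^{-1}=\phi(g),\ g\in A\rangle.$$
It is finitely generated, contains $P$, and is torsion-free if $P$ is.

\begin{remark}
Ascending HNN extensions were used to combine vanishing with finite generation by Baumslag-Dyer-Miller \cite{bdm} in homology, and by Fournier-Facio, L\"oh and Moraschini \cite{flm} in bounded cohomology.
\end{remark}

\section{Vanishing for regular and tempered coefficients} \label{vanishing}

\begin{definition}
A $\Gamma$-module $V$ has \emph{small free averages} if there is $C>0$ such that
$$\Big\|\frac1J\sum_{j=1}^Jh_j\Big\|_{V\to V}\leq CJ^{-1/C}$$
whenever $h_1,\dots,h_J$ is a basis of a free subgroup of $\Gamma$.
\end{definition}

\begin{lemma} \label{averages}
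The modules $\ell^p\Gamma$, $1<p<\infty$, have small free averages. So does every unitary representation $\pi$ such that $\pi^{\otimes r}$ is tempered for some $r\geq1$.
\end{lemma}
\begin{proof}
On $\ell^2\Gamma$ the norm is at most $2J^{-1/2}$, see \cite{ao}. Interpolation with $\ell^1$ and $\ell^\infty$ gives the first claim. The second is Nevo's spectral transfer argument \cite{nevo}. The representation $(\pi\otimes\bar\pi)^{\otimes r}$ is tempered, so for unit vectors $\xi,\eta$ we get
\[\Big|\frac1J\sum_j\langle\pi(h_j)\xi,\eta\rangle\Big|^{2r}\leq\frac1J\sum_j|\langle\pi(h_j)\xi,\eta\rangle|^{2r}\leq 2J^{-1/2}.\qedhere\]
\end{proof}

\begin{lemma} \label{restriction}
Let $V$ be a uniformly convex $\Gamma$-module with small free averages. Then the restriction map $H^2_b(A,V)\to H^2_b(G,V)$ is zero.
\end{lemma}
\begin{proof}
Let $\omega$ represent a class in $H^2_b(A,V)$. We first restrict it to $K$. If $z\in A$ centralizes $K$, then $z\omega(a,b,c)=\omega(az,bz,cz)$ for $a,b,c\in K$. Right translation by $z$ is chain homotopic to the identity, so the coefficient map $z$ fixes the restricted class. The second factor of $M$ centralizes $K$ and contains a free basis $z_1,\dots,z_J$ whose average $R$ has norm less than one. The automorphism $1-R$ of the $K$-module $V$ annihilates the restricted class, which is therefore zero. By Lemma \ref{descent}(i), we may assume that $\omega$ is a bounded equivariant area on $A/K$.

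Summing over the tiles of $D_{n,j}$, we obtain
$$\omega(\tau_n)=\sum_{i=1}^{k_n}\omega(s_{n,j,i})=\sum_{i=1}^{k_n}h_{n,j,i}\,\omega(s_{n,0,i})\qquad(1\leq j\leq J_n).$$
Averaging over $j$ gives $\|\omega(\tau_n)\|\leq Ck_n2^{-k_n/C}\|\omega\|$. Every small triangle occurs for infinitely many $n$. Hence $\omega$ vanishes on all small triangles.

It remains to use that any two points of $Fo$ are joined by $m$ short steps. Pull $\omega$ back to $F^m$. For $a,b\in F$ let $y_i(a,b)$ have $b$ in the first $i$ coordinates and $a$ in the others. The map
$$\beta(a,b)=\sum_{i=0}^{m-1}\omega\big(ao,y_i(a,b),y_{i+1}(a,b)\big)$$
is $F$-equivariant and bounded by $m\|\omega\|$. With the primitive $\alpha=\omega(o,\cdot,\cdot)$ of $\omega$, we have
$$\beta(a,b)=\sum_{i=0}^{m-1}\alpha\big(y_i(a,b),y_{i+1}(a,b)\big)-\alpha(ao,bo).$$

Given $a,b,c\in F$ and $0\leq j\leq i\leq m$, let $y_{ij}$ have $c$ in the first $j$ coordinates, $b$ in the next $i-j$, and $a$ in the rest. These points form a triangular grid with sides
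$$y_{i0}=y_i(a,b),\qquad y_{mj}=y_j(b,c),\qquad y_{ii}=y_i(a,c).$$
Each triangle of the grid is small or has a repeated vertex. Thus the sum of $\alpha$ around the grid is zero, and $d\beta(a,b,c)=-\omega(ao,bo,co)$. Lemma \ref{descent}(ii), applied to $N\subset F$, now provides a bounded equivariant primitive on $G=F/N$.
\end{proof}

We obtain the first main result.

\begin{theorem} \label{main1}
We have $H^2_b(\Gamma,\ell^p\Gamma)=0$ for $1\leq p<\infty$, and $H^2_b(\Gamma,\pi)=0$ for every unitary representation $\pi$ with a tempered tensor power. In particular, $\Gamma\notin\cC_{\rm reg}$.
\end{theorem}
\begin{proof}
Monod-Popa \cite{mp} showed that the base of an ascending HNN extension is co-amenable. They also showed that restriction to a co-amenable subgroup is injective in bounded cohomology with coefficients in a dual module. This applies to $G=tAt^{-1}\subset\Gamma$ and to every uniformly convex module. The restriction factors through $A$, so Lemmas \ref{averages} and \ref{restriction} give all cases except $p=1$.

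By \cite{bm,kai}, there is a measured $\Gamma$-space $S$ such that, for every separable dual module $V$, the space $H^2_b(\Gamma,V)$ is isomorphic to the space of equivariant alternating cocycles in $L^\infty(S^3,V)$. Hence $H^2_b(\Gamma,\ell^1\Gamma)$ embeds into $H^2_b(\Gamma,\ell^2\Gamma)=0$.
\end{proof}

\section{Non-vanishing for a mixing representation} \label{mixing}

\subsection{Extending an area} \label{extension}

Let $H$ be a real Hilbert $G$-module and let $\omega\colon G^3\to H$ be an equivariant area with $\|\omega\|\leq1$. We construct a Hilbert $A$-module $H'\supset H$ and an extension of $\omega$ to $A$.

Put $\varepsilon=1/1000$ and
$$H^+=H\oplus\ell^2(G\times\Sigma).$$
Denote the standard basis of the second summand by $ge_\sigma$, for $g\in G$ and $\sigma\in\Sigma$. The pairs $g\sigma\in X^2$ and their reverses are all distinct. So there is an alternating equivariant map $\theta$ on $X^2$ with $\theta(g\sigma)=\varepsilon ge_\sigma$, which vanishes outside these pairs and their reverses. Define an area on $X$ by
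$$\omega^+(x,y,z)=\omega(\mu(x),\mu(y),\mu(z))+d\theta(x,y,z).$$
Each subdivision divides the first term by three. For a tile $s=(b,x,y)$ of $D_{n,j}$ we therefore get
\begin{equation} \label{tile}
\omega^+(s)=k_n^{-1}\,\omega(\mu(\tau_n))+\varepsilon\,(e_{(b,x)}-e_{(b,y)}).
\end{equation}
The norm of this vector depends only on $n$ and is at least $\varepsilon\sqrt2$. Let $u_s=\omega^+(s)/\|\omega^+(s)\|$.

Take the copy $gH^+$ of $H^+$ at each vertex $gG$ of $T$. Along an edge $(g,h)$ with $h=h_{n,j,i}$, identify the unit vectors $gh\,u_{s_{n,0,i}}$ and $g\,u_{s_{n,j,i}}$. Along the edge of a pair letter, identify only the zero vectors. We assemble the copies into a Hilbert space $\tilde H$ by adding one vertex at a time. At each step, the orthogonal complement of the identified subspace is adjoined as a new orthogonal summand. This is a case of Bo\.zejko's free product construction \cite{boz}.

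Let $\xi,\eta$ lie in the copies at two different vertices. If the path between these vertices contains the edge of a pair letter, then $\langle\xi,\eta\rangle=0$. Otherwise
\begin{equation} \label{product}
\langle\xi,\eta\rangle=\langle\xi,w_1\rangle\langle w_1,w_2\rangle\cdots\langle w_{r-1},w_r\rangle\langle w_r,\eta\rangle,
\end{equation}
where $w_1,\dots,w_r$ are the unit vectors of the successive edges. Each factor is computed within one copy. In particular, the inner product does not depend on the order of the vertices, and $\tilde H$ is a $G'$-module. Finally, let
$$H'=\bigoplus_{gG'\in A/G'}g\tilde H$$
be the induced $A$-module.

\begin{lemma} \label{extend}
The area $\omega^+$ extends to an equivariant area $\omega'\colon(A/K)^3\to H'$. Its pull-back to $A$, also denoted by $\omega'$, extends $\omega$. For every $\tau\in A^3$ there is a finite formula
\begin{equation} \label{formula}
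\omega'(\tau)=\sum_la_l\,g_l\,\omega(\zeta_l)+\sum_lb_l\,g_l'\,e_{\sigma_l},\qquad\sum_l|a_l|+\sum_l|b_l|\leq1,
\end{equation}
with $g_l,g_l'\in A$, $\zeta_l\in G^3$ and $\sigma_l\in\Sigma$. The formula can be chosen equivariantly in $\tau$ and independently of $(H,\omega)$.
\end{lemma}
\begin{proof}
By construction of $\tilde H$, the translates of $\omega^+$ form a compatible family on $X'$. Lemma \ref{glue} extends it to a $G'$-equivariant area on $X'=G'/K$.

We express the values of this area through translates of the values of $\omega$ and of the vectors $e_\sigma$. If $(x,y)$ is a short pair of $X$, then
$$\omega^+(x,y,z)=\omega(\mu(x)-\mu(y),\mu(y),\mu(z))+d\theta(x,y,z)$$
is such a combination, of weight at most $4/m+3\varepsilon=1/200$. This covers all non-degenerate thin triples, and all triples on which $d\theta$ is non-zero. On any other triple, $\omega^+$ is a convex combination of values of $\omega$. Thus both alternatives of Lemma \ref{glue} give weight at most one.

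Next, $A/K$ is the edge set of the Bass-Serre tree of $G'\ast_KM$. It is a tree of chambers, with chambers $gG'/K$ and $gM/K$ and with one point in each panel. We use the translates of the area just constructed on chambers of the first kind, and zero on the others. Thin triples are now degenerate. So a second application of Lemma \ref{glue} gives $\omega'$, again with weight at most one. We choose the formulas for the triples $(1,g,g')$ and translate them. Since $\mu(go)=\delta_g$ and $\theta$ vanishes on $(Go)^2$, the pull-back extends $\omega$.
\end{proof}

\subsection{A self-similar area}

Through $\phi$, an $A$-module with an area on $A$ can be regarded as an input of the above construction. To pass to $\Gamma$, we need an input which is reproduced. We also want all values of the area to be controlled by the vectors $e_\sigma$ of the successive steps.

Let $\cE=A\times\N\times\Sigma$, with $0\in\N$ and with $A$ acting on the first factor. Define $U\colon\cE\to\cE$ by $U(g,i,\sigma)=(\phi(g),i+1,\sigma)$, and let it act on $\ell^1(\cE)$ by push-forward. With the data of \eqref{formula}, consider the equations
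\begin{equation} \label{recursion}
c(\tau)=\sum_la_l\,g_l\,Uc(\phi^{-1}\zeta_l)+\sum_lb_l\,\delta_{(g_l',0,\sigma_l)},\qquad\tau\in A^3.
\end{equation}
They determine the restrictions of all $c(\tau)$ to $A\times\{i\}\times\Sigma$ by induction on $i$. The same induction bounds the $\ell^1$-norm on $A\times\{0,\dots,i\}\times\Sigma$ by one. We obtain an equivariant map $c\colon A^3\to\ell^1(\cE)$ with $\|c(\tau)\|_1\leq1$.

Consider Hilbert $A$-modules $H$ with a total equivariant family $(v_e)_{e\in\cE}$ of vectors of norm at most one, such that
\begin{equation} \label{series}
\omega(\tau)=\sum_{e\in\cE}c(\tau)(e)\,v_e
\end{equation}
is an area on $A$. Let $\cK\subset\R^{\cE\times\cE}$ be the set of Gram matrices of these families. Apply Section \ref{extension} to $(H,\omega)$ and put
$$v'_{(g,0,\sigma)}=g\,e_\sigma,\qquad v'_{(g,i+1,\sigma)}=g\,v_{(1,i,\sigma)},$$
where the action is that of $H'$. This family is total in $H'$ and satisfies $v'_{Ue}=v_e$. By \eqref{formula} and \eqref{recursion}, we have $\sum_ec(\tau)(e)v_e'=\omega'(\tau)$. So the passage from $(v_e)$ to $(v'_e)$ defines a map $\cK\to\cK$.

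\begin{lemma} \label{fixed}
This map has a fixed point.
\end{lemma}
\begin{proof}
The invariant positive semi-definite matrices with diagonal entries at most one form a compact convex set in the product topology. The map \eqref{series} is an area if and only if certain fixed elements of $\ell^1(\cE)$ pair to zero with all rows of the matrix. These conditions are linear and closed. Hence $\cK$ is compact and convex, and it contains $0$.

The new inner products are obtained from inner products in $H^+$ by \eqref{product} and the orthogonality relations. The paths which occur do not depend on the input. The series \eqref{series} converges uniformly over $\cK$, and the norms in \eqref{tile} are bounded below. So every new entry depends continuously on the input, and the Schauder-Tychonoff theorem applies.
\end{proof}

Choose a fixed point and identify $H'$ with $H$ by $v'_e=v_e$. Then $\omega'=\omega$, and the inclusion of the input becomes an isometry $W\colon H\to H$ with
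$$Wg=\phi(g)W,\qquad W\omega(\tau)=\omega(\phi\tau),\qquad v_{(g,i,\sigma)}=gW^ie_\sigma$$
for $g\in A$ and $\tau\in A^3$. In this notation $H^+=WH\oplus\ell^2(G\times\Sigma)\subset H$.

Let $\hat H$ be the completed inductive limit of $H\to H\to\cdots$ along $W$. It is a separable Hilbert $\Gamma$-module which contains $H$, such that $t|_H=W$ and $\bigcup_it^{-i}H$ is dense. Let $\cB$ be the closed absolutely convex hull of the unit vectors $\gamma e_\sigma$, for $\gamma\in\Gamma$ and $\sigma\in\Sigma$. These vectors are total in $\hat H$. By \eqref{series}, all values of $\omega$ lie in $\cB$.

\subsection{Decay of coefficients}

\begin{lemma} \label{mix}
The $\Gamma$-module $\hat H$ is mixing.
\end{lemma}
\begin{proof}
Put $\kappa(\xi,\eta)=\limsup_{\gamma\to\infty}|\langle\xi,\gamma\eta\rangle|$. In each variable separately, this is a continuous $\Gamma$-invariant seminorm. Let
$$\kappa=\sup_{\sigma,\sigma'\in\Sigma}\kappa(e_\sigma,e_{\sigma'})\leq1,$$
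so that $\kappa(\xi,\eta)\leq\kappa$ for $\xi,\eta\in\cB$. It suffices to show $\kappa=0$. Fix $\delta>\kappa/2$ and $\sigma,\sigma'\in\Sigma$. We will prove that only finitely many $\gamma\in\Gamma$ satisfy
\begin{equation} \label{large}
|\langle e_\sigma,\gamma e_{\sigma'}\rangle|>\delta.
\end{equation}
This gives $\kappa\leq\kappa/2$, as required.

For a tile $s$ of $D_{n,j}$, write $u_s=u_s^-+u_s^+$ with $u_s^-\in WH$ and $u_s^+\in\ell^2(G\times\Sigma)$. By \eqref{tile},
$$u_s^-\in(\varepsilon k_n)^{-1}\cB\subset\tfrac1{50}\cB.$$
A \emph{marked tile} is a pair $(\gamma',s)$, where $\gamma'\in\Gamma$ and $s$ is a tile of one of the discs $D_{n,j}$. Its vector is $\gamma'u_s$. The group $\Gamma$ acts freely on the marked tiles. We note:
\begin{enumerate}
\item[$(\dagger)$] For each $\xi\in\cB$, only finitely many marked tiles satisfy $|\langle\xi,\gamma'u_s^-\rangle|>\delta$.
\end{enumerate}
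Indeed, only finitely many $s$ can occur because $k_n\to\infty$, and for each of them $\kappa(\xi,u_s^-)\leq\kappa/50<\delta$. In particular, the set
$$E_\sigma=\{(1,s):\sigma\text{ is a spoke of }s\}\cup\{(\gamma',s):|\langle e_\sigma,\gamma'u_s^-\rangle|>\delta\}$$
is finite, and so is $E_{\sigma'}$.

Let $\gamma\neq1$ satisfy \eqref{large}. Write $\gamma=t^{-i}gt^j$ with $g\in A$, $i,j\geq0$ and $i+j$ minimal. Then
$$\langle e_\sigma,\gamma e_{\sigma'}\rangle=\langle W^ie_\sigma,\,gW^je_{\sigma'}\rangle,$$
and both $W^ie_\sigma$ and $W^je_{\sigma'}$ lie in $H^+$. If $g\in G=tAt^{-1}$, then minimality forces $i=0$ or $j=0$, and the inner product vanishes by the definition of $H^+$. If $g\notin G'$, it vanishes since $H'$ is induced. Hence $g\in G'\setminus G$, and the inner product is given by \eqref{product} for the path from $G$ to $gG$ in $T$. Each factor has absolute value in $(\delta,1]$.

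An edge $(g',h_{n,j',i'})$ of this path determines the two marked tiles
$$(t^{-i}g',s_{n,j',i'})\quad\text{and}\quad(t^{-i}g'h_{n,j',i'},s_{n,0,i'}),$$
one at each of its ends. They have the same vector. In the order of the path, we get marked tiles $x_1,y_1,\dots,x_r,y_r$, where $x_l,y_l$ belong to one edge and $y_l,x_{l+1}$ to one vertex. We make four observations about them.

First, $x_1\in E_\sigma$. If $i\geq1$, then $W^ie_\sigma\in WH$, and the first factor of \eqref{product} involves only the component $u^-$ of $x_1$. If $i=0$, it involves only $u^+$, and it vanishes unless $x_1=(1,s)$ with $\sigma$ a spoke of $s$. In the same way, the last factor shows that $y_r\in\gamma E_{\sigma'}$.

Second, for given $x_l$ there are finitely many possibilities for $y_l$, since each tile occurs in finitely many tile letters.

Third, for given $y_l=(\gamma',s)$ there are finitely many possibilities for $x_{l+1}$. Write $x_{l+1}=(\gamma'g'',s')$ with $g''\in G$. The corresponding factor is
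\begin{equation} \label{factor}
\langle u_s^+,g''u_{s'}^+\rangle+\langle u_s^-,g''u_{s'}^-\rangle.
\end{equation}
The first term vanishes unless $g''=1$ and $s,s'$ share a spoke. In all other cases, $(\dagger)$ applies with $\xi=u_s^-$.

Fourth, $r$ is bounded in terms of $\delta$. If $y_l\neq x_{l+1}$, then \eqref{factor} has absolute value at most $1/2+1/2500<2/3$. A tile of $D_{n,j'}$ with $j'\geq1$ occurs in only one tile letter, and the path does not backtrack. So $y_l=x_{l+1}$ is possible only for a tile of some $D_{n,0}$. Crossing the next edge turns it into a tile with $j'\geq1$, so equality cannot hold at two consecutive vertices. Hence $\delta<(2/3)^{\lfloor(r-1)/2\rfloor}$.

It follows that $y_r$ lies in a finite set which does not depend on $\gamma$. Since $y_r\in\gamma E_{\sigma'}$ and $\Gamma$ acts freely on the marked tiles, there are only finitely many $\gamma$.
\end{proof}

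We come to the second main result.

\begin{theorem} \label{main2}
There is a mixing unitary representation $\pi$ of $\Gamma$ on a separable Hilbert space with $H^2_b(\Gamma,\pi)\neq0$. In other words, $\Gamma\in\cC$.
\end{theorem}
\begin{proof}
We have $\Gamma=\hat A\rtimes\langle t\rangle$, where $\hat A=\bigcup_it^{-i}At^i$. The formula
$$\hat\omega(t^{-i}\tau t^i)=t^{-i}\omega(\tau),\qquad\tau\in A^3,$$
is consistent because $\omega(\phi\tau)=t\omega(\tau)$. It defines an area of norm at most one on $\hat A=\Gamma/\langle t\rangle$, which is $\Gamma$-equivariant. Thus we get a class in $H^2_b(\Gamma,\hat H)$. Its restriction to $A$ is represented by the area $\omega'$ on $A/K$ from Lemma \ref{extend}.

Suppose that this class is zero. By Lemma \ref{descent}(ii), we have $\omega'=d\beta$ for an equivariant map $\beta\colon(A/K)^2\to\hat H$. The value of $\beta$ at a short pair is fixed by an infinite group, by Lemma \ref{stab}(i). It is therefore zero, by Lemma \ref{mix}. The sides of a tile $s$ are short pairs, so $\omega^+(s)=d\beta(s)=0$. This contradicts \eqref{tile}. We may take for $\pi$ the complexification of $\hat H$.
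\end{proof}

\begin{corollary}
The inclusion $\cC_{\rm reg}\subset\cC$ is strict, even among finitely generated torsion-free groups. Every countable group embeds into a finitely generated group in $\cC\setminus\cC_{\rm reg}$.
\end{corollary}
\begin{proof}
Apply Theorems \ref{main1} and \ref{main2} with $P=1$ for the first claim. For the second, choose a finitely generated group $P$ which contains the given one, using the Higman-Neumann-Neumann theorem.
\end{proof}

\begin{corollary}
The class $\cC$ contains finitely generated groups which are not measure equivalent to any acylindrically hyperbolic group.
\end{corollary}
\begin{proof}
The class $\cC_{\rm reg}$ contains all acylindrically hyperbolic groups \cite{ham,ho,osin}, and it is invariant under measure equivalence \cite{ms}.
\end{proof}

\begin{remark}
Our construction uses infinitely many relations. We do not know whether $\cC$ and $\cC_{\rm reg}$ contain the same finitely presented groups.
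\end{remark}

\begin{thebibliography}{BBFIPP}

\bibitem[AO]{ao} C.\ Akemann and P.\ Ostrand, \emph{Computing norms in group $C^*$-algebras}, Amer. J. Math. \textbf{98} (1976).

\bibitem[BDM]{bdm} G.\ Baumslag, E.\ Dyer and C.\ F.\ Miller III, \emph{On the integral homology of finitely presented groups}, Topology \textbf{22} (1983).

\bibitem[BBF]{bbf} M.\ Bestvina, K.\ Bromberg and K.\ Fujiwara, \emph{Bounded cohomology with coefficients in uniformly convex Banach spaces}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem[Bo]{boz} M.\ Bo\.zejko, \emph{Positive-definite kernels, length functions on groups and a noncommutative von Neumann inequality}, Studia Math. \textbf{95} (1989).

\bibitem[BBFIPP]{bbfipp} M.\ Bucher, M.\ Burger, R.\ Frigerio, A.\ Iozzi, C.\ Pagliantini and M.\ B.\ Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014).

\bibitem[BM]{bm} M.\ Burger and N.\ Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002).

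\bibitem[FLM]{flm} F.\ Fournier-Facio, C.\ L\"oh and M.\ Moraschini, \emph{Bounded cohomology of finitely generated groups: vanishing, non-vanishing, and computability}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{25} (2024).

\bibitem[Ha]{ham} U.\ Hamenst\"adt, \emph{Bounded cohomology and isometry groups of hyperbolic spaces}, J. Eur. Math. Soc. \textbf{10} (2008).

\bibitem[HO]{ho} M.\ Hull and D.\ Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[Ka]{kai} V.\ Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem[MMS]{mms} I.\ Mineyev, N.\ Monod and Y.\ Shalom, \emph{Ideal bicombings for hyperbolic groups and applications}, Topology \textbf{43} (2004).

\bibitem[Mo]{monod} N.\ Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Mathematics 1758, Springer, 2001.

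\bibitem[MP]{mp} N.\ Monod and S.\ Popa, \emph{On co-amenability for groups and von Neumann algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{25} (2003).

\bibitem[MS1]{ms0} N.\ Monod and Y.\ Shalom, \emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. \textbf{67} (2004).

\bibitem[MS2]{ms} N.\ Monod and Y.\ Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. \textbf{164} (2006).

\bibitem[Ne]{nevo} A.\ Nevo, \emph{Spectral transfer and pointwise ergodic theorems for semi-simple Kazhdan groups}, Math. Res. Lett. \textbf{5} (1998).

\bibitem[Os]{osin} D.\ Osin, \emph{Groups acting acylindrically on hyperbolic spaces}, Proceedings of the ICM 2018, arXiv:1712.00814.

\bibitem[Th]{thom} A.\ Thom, \emph{Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. \textbf{3} (2009).

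\end{thebibliography}

\end{document}
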